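# A short proof of the factorization and estimates of Dirichlet heat kernels under critical killing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cho, Kim, Song and Vondraček on the factorization of Dirichlet heat kernels of non-local operators with critical killing in metric measure spaces. We then prove their explicit estimates in $C^{1,1}$ open sets and in $\mathbb R^d\setminus\{0\}$. Both bounds in the factorization come from one stopping identity and a good-$\lambda$ inequality. No Harnack inequality, 3P inequality, interior heat kernel estimate or box method is used.

## 1. Introduction

Cho, Kim, Song and Vondraček [12] determined how a Hardy-type killing potential changes the boundary decay of a stable-like heat kernel. Let $\alpha\in(0,2)$ and let $D\subset\mathbb R^d$ be a $C^{1,1}$ open set. Kill the reflected $\alpha$-stable process on $\overline D$ when it hits $\partial D$, and also at a rate equal to $C_1\delta_D(x)^{-\alpha}$ up to lower order terms. By [12, Theorem 3.2], on bounded time intervals the resulting process has a transition density satisfying
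$$
q^D(t,x,y)\asymp\Big(1\wedge\frac{\delta_D(x)}{t^{1/\alpha}}\Big)^p\Big(1\wedge\frac{\delta_D(y)}{t^{1/\alpha}}\Big)^p\Big(t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\Big),\tag{1.1}
$$
where $p$ is determined by $C_1$. This contains the estimates of Chen, Kim and Song for killed [8] and censored [9] stable processes. It rests on the factorization
$$
q^D(t,x,y)\asymp\mathbb P_x(\zeta>t)\,\widehat{\mathbb P}_y(\widehat\zeta>t)\,\widetilde q(t,x,y),\tag{1.2}
$$
proved in [12, Theorem 2.22] for $\kappa$-fat open subsets of metric measure spaces. Here $\zeta$ and $\widehat\zeta$ are the lifetimes of the killed process and its dual, and $\widetilde q$ is comparable to the heat kernel before killing. We reprove (1.1) and (1.2) in the full generality of [12].

Factorizations of this type originate in [18, 3, 4]; see also [10]. The proof in [12] has three main components.

- An interior lower bound for $q^D$, obtained from the parabolic Harnack inequality, a 3P inequality and a perturbation series.
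- An exit estimate, obtained from bump functions as in [5].
- For (1.1), a long computation with mollified barriers.

The closest later work is that of Cho and Song [14]. They keep the interior lower bound of [12] and replace the bump functions by the box method, following Cao and Chen [7]. They also reach $C^{1,\mathrm{Dini}}$ sets, which we do not consider. Related estimates for other kernels are in [13, 17].

Our proof works with the averaged survival probability $e_t(x)=t^{-1}\mathbb E_x[\zeta\wedge t]$, and it changes each of the three components.

First, we prove the exit estimate by comparing the radii $u$ and $3u$ and absorbing a small term (Lemma 2.2). This is the good-$\lambda$ method of Burkholder and Gundy [6]. We have not seen it used for this estimate before.

Second, we stop the process when it leaves a ball. As in [4, Lemma 2], this gives an upper bound for $q^D$. The upper bound shows where the surviving mass of the dual process lies, and a single jump to that region gives the lower bound. Both the one-jump argument and the passage from upper to lower bounds are classical. Applied directly at the boundary, they make interior heat kernel estimates unnecessary.

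Third, we keep from [12] the barriers $\delta_D^p\pm c\,\delta_D^q$ and the comparison with a half-space, which goes back to [2]. We flatten the barriers at distance $t^{1/\alpha}$ from the boundary, so that Dynkin's formula gives the survival probability directly. Any positive power gain in the half-space comparison then suffices, and such a gain is easy to obtain.

**Organization.** Section 2 proves (1.2). Section 3 proves (1.1) and its versions for perturbed kernels and for $\mathbb R^d\setminus\{0\}$, which are Theorems 3.8 and 3.9 of [12]. We do not treat the example with drift in [12, Theorem 3.10]. Besides the general theory of Markov processes, we use only the heat kernel bounds for reflected processes from [11] and one half-space integral from [2]. No result of [12] or [14] enters the proofs.

**Notation.** We write $a\wedge b$ and $a\vee b$ for the minimum and maximum. The letters $c,C$ denote positive constants that may change from line to line. They never depend on the points, times and radii being estimated. We write $f\asymp g$ if $cg\le f\le Cg$, and $f=O(g)$ if $|f|\le Cg$. Functions vanish at the cemetery point $\partial$.

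## 2. Factorization in metric measure spaces

### 2.1 Setup

Let $(\mathfrak X,\rho)$ be a locally compact separable metric space, and let $m$ be a Radon measure with full support. Let $V(x,r)>0$ be non-decreasing in $r$. We assume that, for every $K\ge1$,
$$
V(x',r')\le C_KV(x,r)\qquad\text{if }\rho(x,x')+r'\le Kr.\tag{2.1}
$$
We also assume that, for some $R_0\in(0,\infty]$ and $d_0>0$,
$$
\begin{aligned}
&m(B(x,r))\le CV(x,r)&&\text{for }r>0,\\
&m(B(x,r))\ge cV(x,r),\quad V(x,\varepsilon r)\le C\varepsilon^{d_0}V(x,r)&&\text{for }r<R_0,\ 0<\varepsilon\le1.
\end{aligned}\tag{2.2}
$$
Let $\Phi$ be an increasing bijection of $(0,\infty)$ such that, for some $\delta_l,\delta_u>0$,
$$
c(R/r)^{\delta_l}\le\Phi(R)/\Phi(r)\le C(R/r)^{\delta_u},\qquad 0<r\le R.\tag{2.3}
$$

The setting of [12] is the case $V(x,r)=m(B(x,r))$. There (2.3) is required only for $R<R_0$. However, if $R_0<\infty$ in that setting, then $\mathfrak X$ is bounded, and $\Phi$ can be redefined at large arguments without affecting (1.2). We allow a general $V$ in order to use $V(x,r)=r^d$ in unbounded $C^{1,1}$ sets such as slabs.

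Put $r_t:=\Phi^{-1}(t)$, $j(x,R):=1/(V(x,R)\Phi(R))$ and
$$
\widetilde q(t,x,y):=\frac1{V(x,r_t)}\wedge\frac{t}{V(x,\rho(x,y))\Phi(\rho(x,y))}=t\,j\big(x,r_t\vee\rho(x,y)\big).
$$
By (2.1) and (2.3),
$$
j(x,R)\le C_K\,j(x',R')\qquad\text{if }\rho(x,x')+R'\le KR.\tag{2.4}
$$
In particular $\widetilde q(t,x,y)\asymp\widetilde q(t,y,x)$, and $\widetilde q(s,x,y)\asymp\widetilde q(t,x,y)$ when $s\asymp t$. Summing over dyadic annuli gives
$$
\int_{B(x,R)^c}j(x,\rho(x,z))\,m(dz)\le\sum_{k\ge0}\frac C{\Phi(2^kR)}\le\frac C{\Phi(R)}.\tag{2.5}
$$

Let $X$ and $\widehat X$ be Hunt processes in strong duality with respect to $m$. They need not be conservative. As in [12], they are Feller and strongly Feller, semipolar sets are polar, and the transition density $p(t,x,y)$ of $X$ is jointly continuous. Their Lévy systems have jump densities $J(x,y)$ and $\widehat J(x,y)=J(y,x)$. We assume that, for some $\widetilde T\in(0,\infty]$,
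$$
p(t,x,y)\asymp\widetilde q(t,x,y)\quad(t<\widetilde T),\qquad J(x,y)\asymp j(x,\rho(x,y)).\tag{2.6}
$$
In [12], a Urysohn-type Assumption **A** provides such a Lévy system; see [5, p. 482]. We make no other use of that assumption, and no use of the bump function Assumption **U** of [12]. Set $t_0:=\widetilde T\wedge\Phi(R_0)$, with $\Phi(\infty)=\infty$.

Let $D\subset\mathfrak X$ be open, and let $\delta_D(x)$ be the distance from $x$ to $\mathfrak X\setminus D$. Let $\mu$ be a smooth measure for the killed processes $X^D$ and $\widehat X^D$, with positive continuous additive functionals $A$ and $\widehat A$. Let $Y$ be the subprocess of $X^D$ with semigroup
$$
T_tf(x)=\mathbb E_x\big[e^{-A_t}f(X^D_t)\big],
$$
and let $\zeta$ be its lifetime. Objects associated with $\widehat X$ carry a hat. Our hypotheses are invariant under duality, so every statement below has a dual version.

We use three standard facts. The semigroups $T_t$ and $\widehat T_t$ are dual with respect to $m|_D$, and $Y$ has jump density $J$ on $D\times D$; see [20]. Also, by the Revuz formula [15], for $f\ge0$,
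$$
\mathbb E_x\int_0^tf(X_s^D)\,dA_s\le\int_0^t\!\!\int_Dp(s,x,z)f(z)\,\mu(dz)\,ds.\tag{2.7}
$$

Under $\mathbb P_x$, write $\tau_R\le\zeta$ for the exit time of $Y$ from $B(x,R)$. For $S=\tau_R\wedge t$ and Borel $F\ge0$, the Lévy system formula gives
$$
\mathbb E_x\big[F(S,Y_S);\ Y_{S-}\ne Y_S\in D\setminus B(x,R)\big]
=\mathbb E_x\int_0^S\!\!\int_{D\setminus B(x,R)}F(s,z)J(Y_s,z)\,m(dz)\,ds.\tag{2.8}
$$
The condition $Y_{S-}\neq Y_S$ is automatic when $Y_S\in D\setminus B(x,2R)$.

We fix the density of $Y$ by a standard formula; cf. [19]. Let $k_s(x,\cdot)\le p(s,x,\cdot)$ and $\widehat k_s(y,\cdot)\le p(s,\cdot,y)$ be jointly measurable densities of $T_s(x,\cdot)$ and $\widehat T_s(y,\cdot)$. For $0<s<t$ put
$$
q^D(t,x,y):=\int_Dk_s(x,z)\widehat k_{t-s}(y,z)\,m(dz)=\widehat T_{t-s}[k_s(x,\cdot)](y).
$$
Duality gives $\widehat T_u[k_s(x,\cdot)]=k_{s+u}(x,\cdot)$ almost everywhere. It follows that the definition does not depend on $s$, and that $q^D(t,x,\cdot)$ is a density of $T_t(x,\cdot)$. Dually, $q^D(t,\cdot,y)$ is a density of $\widehat T_t(y,\cdot)$. Thus $q^D\le p$, and $q^D$ satisfies the Chapman–Kolmogorov equation at every point. It is the only density of both semigroups that does so, hence it is the kernel considered in [12].

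Since $q^D(t,\cdot,y)=T_{3t/4}[q^D(t/4,\cdot,y)]$, the strong Markov property gives
$$
q^D(t,x,y)=\mathbb E_x\big[q^D(t-S,Y_S,y)\big],\qquad S=\tau_R\wedge(t/2).\tag{2.9}
$$

Finally, define
$$
e_t(x):=\frac1t\,\mathbb E_x[\zeta\wedge t]=\frac1t\int_0^t\mathbb P_x(\zeta>s)\,ds.
$$
For $s\le t$ we have
$$
\mathbb P_x(\zeta>t)\le e_t(x)\le e_s(x)\le(t/s)\,e_t(x).\tag{2.10}
$$

### 2.2 Exit estimates

The first lemma is a standard maximal inequality; cf. [1, Lemma 3.8]. Here $\zeta^X$ is the lifetime of $X$, and $\tau_B^X$ is its exit time from $B$.

**Lemma 2.1.** *There are $c_0,C>0$ such that, for $z\in\mathfrak X$, $R>0$ and $t<t_0$,*
$$
\mathbb P_z(X_t\in B(z,r_t))\ge c_0,\qquad
\mathbb P_z\big(\tau^X_{B(z,R)}\le t,\ \tau^X_{B(z,R)}<\zeta^X\big)\le\frac{Ct}{\Phi(R)}.
$$

**Proof.** The first bound follows from (2.6) and (2.2). For the second we may assume $t\le\Phi(R/2)$. Let $\sigma=\tau^X_{B(z,R)}$. On $\{\sigma\le t,\ \sigma<\zeta^X\}$, the first bound and the strong Markov property show that $X_t\in B(X_\sigma,R/2)$ with conditional probability at least $c_0$. This ball is disjoint from $B(z,R/2)$. Hence, by (2.6) and (2.5),
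$$
c_0\,\mathbb P_z(\sigma\le t,\ \sigma<\zeta^X)\le\int_{B(z,R/2)^c}p(t,z,w)\,m(dw)\le\frac{Ct}{\Phi(R)}.\qquad\square
$$

The next lemma replaces $t$ by the expected time spent alive in the ball.

**Lemma 2.2.** *Let $x\in D$, $R>0$, $t<t_0$ and $S=\tau_R\wedge t$. Then*
$$
\mathbb P_x(\tau_R\le t,\ \tau_R<\zeta)\le C\,\mathbb E_x[S]/\Phi(R).\tag{2.11}
$$
*Consequently, if $R\ge\varepsilon r_t$ for some $\varepsilon>0$, then*
$$
\mathbb P_x(S<\zeta)\le C_\varepsilon\,\mathbb E_x[S]/t\qquad\text{and}\qquad\mathbb E_x[S]\asymp t\,e_t(x).\tag{2.12}
$$
*The constants do not depend on $D$ or $\mu$.*

**Proof.** Put $G_u=\{\tau_u\le t,\ \tau_u<\zeta\}$. Let $3u\le R$ and $\theta\in(0,1)$. Note that $G_{3u}\subset G_u$. On $G_{3u}$, at least one of the following occurs.

(a) $Y_{\tau_u}\in D\setminus B(x,2u)$. By (2.8) and (2.5), this has probability at most $C\,\mathbb E_x[S]/\Phi(u)$.

(b) $\tau_{3u}>\theta\Phi(u)$. Then $S>\theta\Phi(u)$, which has probability at most $\mathbb E_x[S]/(\theta\Phi(u))$.

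(c) $Y_{\tau_u}\in B(x,2u)$ and $\tau_{3u}\le t\wedge\theta\Phi(u)$. Then, after time $\tau_u$, the process leaves $B(Y_{\tau_u},u)$ alive within time $t\wedge\theta\Phi(u)$. By the strong Markov property and Lemma 2.1, this has probability at most $C\theta\,\mathbb P_x(G_u)$.

Since $\Phi(3u)\le C\Phi(u)$, the function $g(u)=\Phi(u)\mathbb P_x(G_u)$ satisfies
$$
g(3u)\le C\theta^{-1}\mathbb E_x[S]+C\theta\,g(u),\qquad u\le R/3.
$$
Fix $\theta$ with $C\theta\le1/2$ and take the supremum over $u$. Since $\sup_{u\le R}g(u)\le\Phi(R)<\infty$, the last term can be absorbed. This proves (2.11).

For (2.12), use $\Phi(R)\ge c_\varepsilon t$ together with
$$
\{S<\zeta\}\subset G_R\cup\{S=t\},\qquad S\le\zeta\wedge t\le S+t\mathbf 1_{G_R}.\qquad\square
$$

### 2.3 Heat kernel bounds in an arbitrary open set

**Proposition 2.3.** *For $t<t_0$ and $x,y\in D$,*
$$
q^D(t,x,y)\le C\,e_t(x)\,\widetilde q(t,x,y).
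$$

**Proof.** Let $R=(r_t\vee\rho(x,y))/4$, so that $\widetilde q(t,x,y)\asymp t\,j(x,R)$. Let $S=\tau_R\wedge(t/2)$. We split (2.9) according to whether $Y_S\in B(x,2R)$.

If $z\in D\cap B(x,2R)$, then $r_t\vee\rho(z,y)\ge2R$. So for $s\le t/2$, by (2.6) and (2.4),
$$
q^D(t-s,z,y)\le Ct\,j(z,2R)\le Ct\,j(x,R).
$$
If $u\in B(x,R)$ and $z\notin B(x,2R)$, then $J(u,z)\le Cj(u,R)\le Cj(x,R)$. Moreover $\int_Dq^D(t-s,z,y)\,m(dz)\le1$ by duality. Therefore (2.8) and (2.12) give
$$
q^D(t,x,y)\le Cj(x,R)\big(t\,\mathbb P_x(S<\zeta)+\mathbb E_x[S]\big)\le Ct\,j(x,R)\,e_t(x).\qquad\square
$$

**Proposition 2.4.** *Let $t<t_0$ and $y\in D$, and suppose that $\widehat e_t(y)\le M\,\widehat{\mathbb P}_y(\widehat\zeta>t)$. Then, for all $x\in D$,*
$$
q^D(t,x,y)\ge c_M\,e_t(x)\,\widehat e_t(y)\,\widetilde q(t,x,y).
$$

**Proof.** Write $r=r_t$. For $K\ge1$ and $\varepsilon\in(0,1)$, put $W=(D\cap B(y,Kr))\setminus B(x,\varepsilon r)$. Let $s\le t/2$. The function $q^D(t-s,\cdot,y)$ has total mass
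$$
\widehat{\mathbb P}_y(\widehat\zeta>t-s)\ge\widehat e_t(y)/M.
$$
By the dual of Proposition 2.3 and (2.10), it is bounded by $C\widehat e_t(y)\widetilde q(t,\cdot,y)$. By (2.5) and (2.3), the integral of $\widetilde q(t,\cdot,y)$ over $B(y,Kr)^c$ is at most $CK^{-\delta_l}$. On $B(x,\varepsilon r)$ we have $\widetilde q(t,\cdot,y)\le C/V(x,r)$, so by (2.2) its integral over that ball is at most $C\varepsilon^{d_0}$. Hence we can fix $K$ and $\varepsilon$, depending on $M$, such that
$$
\int_Wq^D(t-s,z,y)\,m(dz)\ge\widehat e_t(y)\Big(\frac1M-CK^{-\delta_l}-C\varepsilon^{d_0}\Big)\ge\frac{\widehat e_t(y)}{2M}.
$$

For $u\in B(x,\varepsilon r)$ and $z\in W$ we have $\rho(x,u)+\rho(u,z)\le(K+3)(r\vee\rho(x,y))$. So (2.4) gives $J(u,z)\ge c\,\widetilde q(t,x,y)/t$.

Now use (2.9) with $S=\tau_{\varepsilon r}\wedge(t/2)$, and keep only the paths that jump into $W$ at time $S$. By (2.8),
$$
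q^D(t,x,y)\ge\mathbb E_x\int_0^S\!\!\int_WJ(Y_s,z)\,q^D(t-s,z,y)\,m(dz)\,ds\ge c\,\frac{\mathbb E_x[S]}t\,\widehat e_t(y)\,\widetilde q(t,x,y).
$$
Finally, $\mathbb E_x[S]\ge ct\,e_t(x)$ by (2.12) and (2.10). $\square$

**Theorem 2.5.** *Suppose that there are $t_1\in(0,t_0]$ and $M\ge1$ such that*
$$
e_t(x)\le M\,\mathbb P_x(\zeta>t),\qquad\widehat e_t(x)\le M\,\widehat{\mathbb P}_x(\widehat\zeta>t),\qquad x\in D,\ t<t_1.\tag{S}
$$
*Then (1.2) holds on $(0,t_1)\times D\times D$. If $t_1<\infty$, it also holds on $(0,T]\times D\times D$ for every $T<\infty$, and $q^D(t,x,y)\asymp q^D(t_1/2,x,y)$ for $t\in[t_1/2,T]$.*

**Proof.** Let $t<t_1$. By Proposition 2.3, its dual, (2.6) and the Chapman–Kolmogorov equation,
$$
q^D(t,x,y)\le Ce_t(x)\widehat e_t(y)\int_{\mathfrak X}p(t/2,x,z)p(t/2,z,y)\,m(dz)\le Ce_t(x)\widehat e_t(y)\widetilde q(t,x,y).
$$
Proposition 2.4 gives the reverse inequality. By (S) and (2.10), this is (1.2).

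Now let $t_2=t_1/2<\infty$, $t\in[t_2,T]$ and $n=\lceil T/t_2\rceil$. Both $t/n$ and $t_2/n$ lie in $[t_2/n,t_2]$. The bounds just proved and (2.10) therefore give $q^D(t/n,\cdot,\cdot)\asymp q^D(t_2/n,\cdot,\cdot)$. Composing $n$ times, we get $q^D(t,\cdot,\cdot)\asymp q^D(t_2,\cdot,\cdot)$. Integration in either variable shows that the survival probabilities at times $t$ and $t_2$ are comparable. Thus (1.2) at time $t$ follows from (1.2) at time $t_2$. $\square$

### 2.4 Factorization in $\kappa$-fat open sets

The set $D$ is *$\kappa$-fat with characteristics $(R_1,\kappa)$* if, for every $x\in\overline D$ and $r<R_1$, some ball $B(a,\kappa r)$ is contained in $D\cap B(x,r)$. For $T_*\in\{1,\infty\}$, consider the condition
$$
N:=\sup_{t<T_*}\ \sup_{x\in\mathfrak X}\int_0^t\!\!\int_{\{z\in D:\ \delta_D(z)>r_t\}}\widetilde q(s,x,z)\,\mu(dz)\,ds<\infty.\tag{2.13}
$$
It is part of the definition of the class $\mathbf K_{T_*}(D)$ in [12, Definition 2.12], and it is the only part we need.

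**Lemma 2.6.** *If $D$ is $\kappa$-fat and (2.13) holds, then (S) holds for some $t_1>0$. If $t_0=R_1=T_*=\infty$, one can take $t_1=\infty$.*

**Proof.** By Lemma 2.1 and (2.3), we can fix $K\ge1$ such that, for all $w$ and $t<t_0$, the event $H=\{\tau^X_{B(w,Kr_t)}>t\}$ satisfies
$$
\mathbb P_w(H)\ge c_0-Ct/\Phi(Kr_t)\ge c_0/2.
$$
Let $t<t_1:=t_0\wedge T_*\wedge\Phi(\kappa R_1/(4K))$ and $r=r_t$.

Suppose that $\delta_D(w)\ge2Kr$. On $H$ the path stays in $\{\delta_D>r\}$ up to time $t$, so $\mathbb E_w[A_t;H]\le CN$ by (2.7). Jensen's inequality, conditionally on $H$, gives
$$
\mathbb P_w(\zeta>t)\ge\mathbb E_w[e^{-A_t};H]\ge\tfrac12c_0\,e^{-2CN/c_0}=:c_1.\tag{2.14}
$$
Since $e_t\le1$, this proves the first inequality in (S) at such points.

Suppose now that $\delta_D(x)<2Kr$. Choose $B(a,4Kr)\subset D\cap B(x,4Kr/\kappa)$ and put $W=B(a,r)$. Then (2.14) holds for every $w\in W$. Also $\rho(a,x)\ge\delta_D(a)-\delta_D(x)>2r$, so $W$ is disjoint from $B(x,r)$. By (2.1), (2.2) and (2.4),
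$$
\int_WJ(u,z)\,m(dz)\ge c\,j(x,r)V(x,r)=c/t,\qquad u\in B(x,r).
$$
With $S=\tau_r\wedge t$, the strong Markov property, (2.8) and (2.12) yield
$$
\mathbb P_x(\zeta>t)\ge c_1\mathbb P_x(Y_S\in W)\ge c\,\mathbb E_x[S]/t\ge c\,e_t(x).
$$
The dual inequality is proved in the same way. $\square$

Theorem 2.5 and Lemma 2.6 give the factorization theorem.

**Theorem 2.7.** *Let $D$ be a $\kappa$-fat open set, and let $\mu$ satisfy (2.13) with $T_*=1$, as every $\mu\in\mathbf K_1(D)$ does. For each $T<\infty$ there is $C\ge1$ such that, for $t\le T$ and $x,y\in D$,*
$$
C^{-1}\le\frac{q^D(t,x,y)}{\mathbb P_x(\zeta>t)\,\widehat{\mathbb P}_y(\widehat\zeta>t)\,\widetilde q(t,x,y)}\le C.
$$
*If $R_0=R_1=\widetilde T=\infty$ and (2.13) holds with $T_*=\infty$, the same estimate holds for all $t>0$.*

These are Theorems 2.22 and 2.23 of [12]. The latter is printed with $\mathbf K_1(D)$ in place of $\mathbf K_\infty(D)$, but its proof uses $\mathbf K_\infty(D)$. The example $D=\mathfrak X=\mathbb R^d$, $\mu=m$ shows that $\mathbf K_1(D)$ is not enough for large times.

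## 3. Explicit estimates for regional fractional Laplacians with critical killing

Let $d\ge2$ and $\alpha\in(0,2)$. In this section $D\subset\mathbb R^d$ is either a $C^{1,1}$ open set with characteristics $(R_2,\Lambda)$, possibly unbounded, or $\mathbb R^d\setminus\{0\}$. Write $\delta=\delta_D$ and
$$
\mathcal A=\alpha2^{\alpha-1}\pi^{-d/2}\,\Gamma((d+\alpha)/2)/\Gamma(1-\alpha/2).
$$
Let $\mathcal B$ be a symmetric Borel function on $D\times D$ such that, for some $C_3,\vartheta>0$,
$$
\begin{gathered}
C_3^{-1}\le\mathcal B\le C_3,\qquad|\mathcal B(x,y)-\mathcal A|\le C_3|x-y|^\vartheta,\\
|\mathcal B(x,y)-\mathcal A|\le C_3|x-y|\quad\text{if }|x-y|<\delta(x)/2.
\end{gathered}\tag{3.1}
$$
Except in Subsection 3.3, the reader may take $\mathcal B\equiv\mathcal A$.

Let $X$ be the process on $\overline D$ associated with the Dirichlet form
$$
\mathcal E(f,g)=\frac12\int_D\!\int_D(f(x)-f(y))(g(x)-g(y))\frac{\mathcal B(x,y)}{|x-y|^{d+\alpha}}\,dx\,dy
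$$
on $W^{\alpha/2,2}(D)$. By Chen and Kumagai [11], $X$ is a conservative symmetric Feller process with jump density $\mathcal B(x,y)|x-y|^{-d-\alpha}$. It has a jointly continuous transition density comparable to $t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha}$ for $t\le1$, with constants depending only on $d,\alpha,C_3,R_2,\Lambda$. Thus Section 2 applies with $\mathfrak X=\overline D$, Lebesgue measure, $V(x,r)=r^d$, $\Phi(r)=r^\alpha$ and $t_0=1$.

We take $\mu(dx)=\kappa(x)\,dx$, where $\kappa\ge0$ is Borel and, for some $C_1,C_2\ge0$ and $\eta\in[0,\alpha)$,
$$
|\kappa-C_1\delta^{-\alpha}|\le C_2\delta^{-\eta}\ \text{ on }\{\delta<1\},\qquad\kappa\le C_2\ \text{ on }\{\delta\ge1\}.\tag{3.2}
$$
Define
$$
\mathcal Lf(x)=\lim_{\varepsilon\downarrow0}\int_{D\setminus B(x,\varepsilon)}(f(y)-f(x))\frac{\mathcal B(x,y)}{|x-y|^{d+\alpha}}\,dy,\qquad Lf=\mathcal Lf-\kappa f.
$$
Suppose that $\ell\le1\wedge(\delta(x)/2)$, that $|f|\le1$ on $D$, and that $f$ is $C^{1,1}$ on $B(x,\ell)$ with $\ell|\nabla f|+\ell^2|\nabla^2f|\le1$ there. Taylor's formula, the symmetry of the ball and (3.1) show that the limit exists and that
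$$
|\mathcal Lf(x)|\le C\ell^{-\alpha}.\tag{3.3}
$$
The same bound holds for the truncated integrals.

### 3.1 Barriers and survival probabilities

We first record Dynkin's formula in the form we need.

**Lemma 3.1.** *Let $f$ be bounded and locally $C^{1,1}$ on $D$. Let $U$ be open with compact closure in $D$, let $\tau_U$ be the exit time of $Y$ from $U$, and put $S=\tau_U\wedge t$. For $x\in U$ and $\lambda\in\mathbb R$,*
$$
\mathbb E_x\big[e^{\lambda S}f(Y_S)\big]=f(x)+\mathbb E_x\int_0^Se^{\lambda s}(Lf+\lambda f)(Y_s)\,ds.
$$

**Proof.** Extend $f$ by zero to $\partial D$. Write $f=f_1+f_2$, where $f_1\in C_c^{1,1}(D)$ and $f_2$ vanishes near $\overline U$.

The truncated integrals defining $\mathcal Lf_1$ are $O((1+|x|)^{-d-\alpha})$ uniformly in $\varepsilon$. This follows from (3.3) near the support of $f_1$ and is immediate away from it. Symmetrizing and letting $\varepsilon\downarrow0$, we get $\mathcal E(f_1,g)=-\int_Dg\,\mathcal Lf_1\,dx$ for all $g\in W^{\alpha/2,2}(D)$. Hence the semigroup $P_t$ of $X$ satisfies
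$$
P_tf_1-f_1=\int_0^tP_s\mathcal Lf_1\,ds
$$
almost everywhere. Both sides are continuous by the strong Feller property, so this holds everywhere.

Thus $f_1(X_s)-\int_0^s\mathcal Lf_1(X_u)\,du$ is a martingale. By the Lévy system formula, so is the corresponding process for $f_2$, stopped at $\tau_U^X$. Add the two stopped martingales and apply the product rule with $\exp\int_0^s(\lambda-\kappa(X_u))\,du$. This is legitimate because $\kappa$ and $\mathcal Lf$ are bounded on $U$. $\square$

**Proposition 3.2.** *Let $p\in(0,\alpha)$ and $R_*\in(0,1]$. Assume that the following hold on $\{x\in D:\delta(x)<R_*\}$.*

*(i) The function $\delta$ is locally $C^{1,1}$, and $|\nabla^2\delta|\le C/\delta$.*

*(ii) There is a strictly increasing function $\Theta$ on $[p,\alpha)$ such that, for every $q\in[p,\alpha)$ and some $\gamma=\gamma(q)>0$,*
$$
\mathcal L\delta^q=\Theta(q)\delta^{q-\alpha}+O(\delta^{q-\alpha+\gamma}).
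$$

*If (3.2) holds with $C_1=\Theta(p)$, then (1.1) holds on $(0,T]\times D\times D$ for every $T<\infty$.*

**Proof.** Fix a smooth non-decreasing function $\psi$ on $[0,\infty)$ with $\psi(s)=s$ for $s\le1/2$ and $\psi(s)=1$ for $s\ge1$. Let $r=t^{1/\alpha}<R_*$ and $h=\psi(\delta/r)$. Then $h$ is locally $C^{1,1}$ on $D$, and $h\asymp1\wedge(\delta/r)$.

*Step 1: powers of $h$.* For $q\in[p,\alpha)$ put $\gamma_q=\gamma(q)\wedge(\alpha-\eta)\wedge(\alpha-q)$. We claim that, on all of $D$ and uniformly in $t$,
$$
t\,Lh^q=h^{q-\alpha}\big(\Theta(q)-\Theta(p)+O(h^{\gamma_q})\big).\tag{3.4}
$$

If $\delta(x)\ge r/4$, then $h(x)\asymp1$ and $t\kappa(x)\le C$. Also $t|\mathcal Lh^q(x)|\le C$, by (i) and (3.3) with $\ell=r/8$. So (3.4) holds at $x$.

If $\delta(x)<r/4$, then $h^q-(\delta/r)^q$ vanishes on $D\cap B(x,r/4)$. At any other point $y\in D$ it is $O((|y-x|/r)^q)$. Since $q<\alpha$, it follows that $\mathcal Lh^q(x)=r^{-q}\mathcal L\delta^q(x)+O(1/t)$. By (ii) and (3.2), at the point $x$,
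$$
t\,Lh^q=h^{q-\alpha}\big(\Theta(q)-\Theta(p)+O(\delta^{\gamma(q)}+\delta^{\alpha-\eta}+h^{\alpha-q})\big).
$$
As $\delta(x)=rh(x)\le h(x)$, this proves (3.4).

*Step 2: the barriers.* Fix $q\in(p,p+\gamma_p)$ and put $a=(\Theta(q)-\Theta(p))/2>0$. Define
$$
u_\pm=h^p\pm\tfrac12h^q,\qquad\text{so that}\qquad\tfrac12h^p\le u_\pm\le\tfrac32h^p.
$$
By (3.4), with $\gamma'=\gamma_q\wedge(p+\gamma_p-q)>0$,
$$
t\,Lu_\pm=h^{q-\alpha}\big(\pm a+O(h^{\gamma'})\big).
$$
Hence $\pm tLu_\pm\ge a/2$ on $\{h\le h_0\}$, for a small constant $h_0>0$. On $\{h>h_0\}$, the functions $tLu_\pm$ are bounded and $u_\pm\ge h_0^p/2$. So there is $\lambda>0$, independent of $t$, such that
$$
t\,Lu_+\ge-\lambda u_+,\qquad t\,Lu_-\le\lambda u_--a/2\qquad\text{on }D.
$$

*Step 3: survival.* Let $U_n=\{y\in D:\delta(y)>1/n,\ |y|<n\}$ and $S_n=\tau_{U_n}\wedge t$. Apply Lemma 3.1 to $u_\pm$ with the exponents $\pm\lambda/t$. For $x\in U_n$ we get
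$$
u_+(x)\le e^\lambda\,\mathbb E_x[u_+(Y_{S_n})],\qquad\frac{a\,e^{-\lambda}}{2t}\,\mathbb E_x[S_n]\le u_-(x).
$$
By quasi-left-continuity, $S_n\uparrow\zeta\wedge t$. The path of $X$ is bounded on $[0,t]$. Therefore, on $\{\zeta\le t\}$ and for large $n$, either $Y_{S_n}=\partial$ or $\delta(Y_{S_n})\le1/n$. In particular $u_+(Y_{S_n})\to0$ on that event. Letting $n\to\infty$, we obtain
$$
c\,h(x)^p\le\mathbb P_x(\zeta>t)\le e_t(x)\le C\,h(x)^p.
$$
Since $Y$ is symmetric, this proves (S) with $t_1=R_*^\alpha$, and it identifies the survival probabilities for $t<t_1$. Theorem 2.5 now gives (1.1) for all $t\le T$. $\square$

### 3.2 $C^{1,1}$ open sets

Here $D$ is a $C^{1,1}$ open set and $\mathcal B\equiv\mathcal A$. Let $\mathbf e=(0,\dots,0,1)$. For $q\in(0,\alpha)$, Bogdan, Burdzy and Chen [2, (5.4)] computed
$$
C(d,\alpha,q):=\mathcal A\ \mathrm{p.v.}\!\int_{\{y_d>0\}}\frac{y_d^q-1}{|y-\mathbf e|^{d+\alpha}}\,dy=c_{d,\alpha}\int_0^1\frac{(s^q-1)(1-s^{\alpha-q-1})}{(1-s)^{1+\alpha}}\,ds,\tag{3.5}
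$$
where $c_{d,\alpha}>0$. The last numerator equals $s^q+s^{\alpha-1-q}-1-s^{\alpha-1}$, which is strictly increasing in $q\ge(\alpha-1)/2$. So $C(d,\alpha,\cdot)$ is strictly increasing on $[\alpha-1,\alpha)\cap(0,\alpha)$.

**Lemma 3.3.** *There is $R_*=R_*(R_2,\Lambda)\in(0,1]$ such that, on $\{\delta<R_*\}$, condition (i) of Proposition 3.2 holds and, for every $q\in(0,\alpha)$,*
$$
\mathcal L\delta^q=C(d,\alpha,q)\,\delta^{q-\alpha}+O(\delta^{q-\alpha+\gamma}),\qquad\gamma=\frac{\alpha-q}{d+1+\alpha}.
$$

**Proof.** The set $D$ satisfies the interior and exterior ball conditions with a radius $R=R(R_2,\Lambda)$. Let $R_*=1\wedge(R/16)$, and let $b$ be the signed distance to $\partial D$, positive in $D$.

Fix $x\in D$ with $\delta(x)<R_*$. Write $x=z+\delta(x)\nu$, where $z$ is a nearest boundary point and $\nu$ is the inward unit normal at $z$. Comparison with the two balls at $z$ gives
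$$
R-|y-z-R\nu|\le b(y)\le|y-z+R\nu|-R,\qquad y\in\mathbb R^d.
$$
Both outer functions are 1-Lipschitz. They have value $\delta(x)$ and gradient $\nu$ at $x$, and their Hessians are bounded by $4/R$ on $B(x,R/4)$. Therefore
$$
|b(y)-\delta(x)-\nu\cdot(y-x)|\le\frac8R|y-x|^2,\qquad y\in\mathbb R^d.\tag{3.6}
$$
This holds at every such $x$, so $\delta$ is semiconvex and semiconcave on $\{\delta<R_*\}$. It is thus locally $C^{1,1}$ there, with $|\nabla^2\delta|\le16/R$. This proves (i).

Put $\varepsilon=8\delta(x)/R\le1/2$. Make a rigid motion and a dilation by $1/\delta(x)$ that send $z$ to $0$ and $x$ to $\mathbf e$. We still write $b$ for the signed distance of the new set. Then (3.6) becomes $|b(y)-y_d|\le\varepsilon|y-\mathbf e|^2$. With $F(s)=(s^q-1)\mathbf 1_{\{s>0\}}$, formula (3.5) gives
$$
\delta(x)^{\alpha-q}\mathcal L\delta^q(x)-C(d,\alpha,q)=\mathcal A\int_{\mathbb R^d}\frac{F(b(y))-F(y_d)}{|y-\mathbf e|^{d+\alpha}}\,dy.
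$$
Let $N=\varepsilon^{-1/(d+1+\alpha)}\ge1$. We split the integral into three parts.

If $|y-\mathbf e|<1/2$, then $b(y)$ and $y_d$ lie in $(1/2,3/2)$, where $F$ is Lipschitz. The numerator is $O(\varepsilon|y-\mathbf e|^2)$, so this part is $O(\varepsilon)$.

If $|y-\mathbf e|>N$, the numerator is $O(|y-\mathbf e|^q)$, so this part is $O(N^{q-\alpha})$.

In the remaining region the denominator is bounded below, and $|b(y)-y_d|\le\omega:=\varepsilon N^2\le1$. The function $F$ is the difference of two non-decreasing functions whose sum is $G(s)=(s^q+1)\mathbf 1_{\{s>0\}}$. Hence
$$
|F(b(y))-F(y_d)|\le G(y_d+\omega)-G(y_d-\omega).
$$
This part is therefore at most
$$
CN^{d-1}\int_{-\infty}^{N+1}\big(G(s+\omega)-G(s-\omega)\big)\,ds\le CN^{d-1}\,\omega\,G(N+2)\le C\varepsilon N^{d+1+q}=CN^{q-\alpha}.
$$
Since $\varepsilon\le N^{q-\alpha}=\varepsilon^\gamma$, the lemma follows. $\square$

Proposition 3.2 and Lemma 3.3 give [12, Theorem 3.2].

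**Theorem 3.4.** *Let $D\subset\mathbb R^d$ be a $C^{1,1}$ open set with characteristics $(R_2,\Lambda)$, and let $\mathcal B\equiv\mathcal A$. Let $p\in[\alpha-1,\alpha)\cap(0,\alpha)$, and let $\kappa\ge0$ satisfy (3.2) with $C_1=C(d,\alpha,p)$. Then, for every $T<\infty$, estimate (1.1) holds on $(0,T]\times D\times D$. The constants depend only on $d,\alpha,p,\eta,C_2,R_2,\Lambda$ and $T$.*

### 3.3 Perturbed jump kernels

**Theorem 3.5.** *Theorem 3.4 holds for every $\mathcal B$ satisfying (3.1), with constants depending also on $C_3$ and $\vartheta$.*

**Proof.** Let $\delta(x)<R_*$ and $q\in[p,\alpha)$. Choose $0<\gamma<1\wedge\vartheta\wedge(\alpha-q)$. Since $\mathcal B$ is bounded, $|\mathcal B(x,y)-\mathcal A|\le C|x-y|^\gamma$ for all $y\in D$. Replacing $\mathcal A$ by $\mathcal B$ changes $\mathcal L\delta^q(x)$ by at most
$$
C\delta(x)^{q-1}\int_{|w|<\delta(x)/2}|w|^{2-d-\alpha}\,dw+C\int_{|w|\ge\delta(x)/2}|w|^{q+\gamma-d-\alpha}\,dw\le C\delta(x)^{q-\alpha+\gamma}.
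$$
Together with Lemma 3.3, this verifies the hypotheses of Proposition 3.2. $\square$

The kernels in [12, Theorem 3.8] have bounded first derivatives and satisfy $\mathcal B-\mathcal A=O(|x-y|^{\alpha-\beta})$ with $\beta<\alpha$. They therefore satisfy (3.1).

### 3.4 The punctured space

Let $D=\mathbb R^d\setminus\{0\}$ and $\mathcal B\equiv\mathcal A$. Then $\delta(x)=|x|$ and $\mathcal L=-(-\Delta)^{\alpha/2}$. By homogeneity and rotation invariance,
$$
\mathcal L\delta^q=\widetilde C(q)\,\delta^{q-\alpha},\qquad\widetilde C(q):=\mathcal A\ \mathrm{p.v.}\!\int_{\mathbb R^d}\frac{|y|^q-1}{|y-\mathbf e|^{d+\alpha}}\,dy,\qquad0\le q<\alpha.
$$
The function $\widetilde C$ is convex and vanishes at $0$. For $q>0$, the function $|y|^q$ is strictly subharmonic because $d\ge2$. Its spherical means about $\mathbf e$ thus exceed $1$, and so $\widetilde C(q)>0$. It follows that $\widetilde C$ is strictly increasing, and Proposition 3.2 applies with $R_*=1$.

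**Theorem 3.6.** *Let $D=\mathbb R^d\setminus\{0\}$, $\mathcal B\equiv\mathcal A$ and $p\in(0,\alpha)$. If $\kappa\ge0$ satisfies (3.2) with $C_1=\widetilde C(p)$, then (1.1) holds on $(0,T]\times D\times D$ for every $T<\infty$. If $\kappa(x)=\widetilde C(p)|x|^{-\alpha}$, it holds for all $t>0$.*

The last assertion follows from the scaling identity $q^D(t,x,y)=t^{-d/\alpha}q^D(1,t^{-1/\alpha}x,t^{-1/\alpha}y)$. Theorem 3.6 is [12, Theorem 3.9]. Its last assertion was also proved by Jakubowski and Wang [16].
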